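\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IsomAut}{IsomAut}
\newcommand{\Rinf}{\bigl(\R^n,|\cdot|_{\infty}\bigr)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title{Crystallographic Helly Groups via Smooth Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short elementary proof of Hoda's theorem that a finitely
  generated virtually abelian group is Helly, or coarsely injective,
  exactly when its point group is conjugate to a group of signed
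  permutation matrices.  We apply the Helly property to finitely many
  balls of a common radius and deduce that the supporting functionals
  at smooth points of the stable norm are linearly independent up to
  sign.  The proof uses neither asymptotic cones nor any structure
  theorem for injective metric or normed spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connected graph is called \emph{Helly} when, for every family of
balls that meet in pairs, some vertex belongs to all of them.  The
groups admitting a proper cocompact action on such a graph are the
\emph{Helly groups} of Chalopin, Chepoi, Genevois, Hirai and Osajda.
Hyperbolic groups and cocompactly cubulated groups are examples, and
all Helly groups are biautomatic \cite{CCGHO}.

Allowing real radii and a bounded error leads to the \emph{coarsely
injective} spaces and groups, which we define in
Section~\ref{sec:prelim}.  This wider class of groups also contains
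the hierarchically hyperbolic groups \cite{HHP}.  The model space is
$\R^n$ with the supremum norm $|\cdot|_{\infty}$.  Its linear
isometries permute the facets of the unit cube, so the group
$\IsomAut\Rinf$ that they form consists of the signed permutation
matrices.

Our purpose is to give a simple proof of the following two theorems of
Hoda \cite{Hoda}.  Point groups are recalled in
Section~\ref{sec:point}.

\begin{mainthm}[Theorem~\ref{thm:main}]
  \label{thm:A}
  If a finitely generated virtually abelian group $G$ is Helly, or
  more generally coarsely injective, then its point group is conjugate
  in $\GL_n(\R)$ into $\IsomAut\Rinf$, and $G$ has a proper cocompact
  isometric action on $\Rinf$.
\end{mainthm}

\begin{mainthm}[Corollary~\ref{cor:equiv}]
  \label{thm:B}
  For virtually abelian groups, the properties of being Helly, being
  coarsely injective and being cocompactly cubulated coincide.
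\end{mainthm}

The condition on the point group first arose in Hagen's
characterization of the cocompactly cubulated crystallographic groups
\cite{Hagen}.  It also governs hierarchical hyperbolicity, by Petyt
and Spriano \cite{PS}, and the existence of coarsely equivariant
coarse medians, by Cashen, Chu and Tao \cite[Appendix~B]{CCT}.
Azuelos and Hagen use Theorem~\ref{thm:A} to constrain the virtually
abelian subgroups of hierarchically hyperbolic groups \cite{AH}.

Hoda's proof constructs a norm on $\R^n$ that is invariant under the
point group and then identifies it with the supremum norm.  It passes
through the Burago--Fujiwara theorem, the countable hyperconvexity of
asymptotic cones, Pansu's description of the cones of nilpotent
groups, Isbell's theorem on finite-dimensional injective spaces,
invariance of domain, and the theorems of Mankiewicz and Mazur--Ulam.
The shortest route we know in the literature is the one taken by
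Haettel for the $3$-$3$-$3$-Coxeter group \cite[Section~4]{Haettel},
whose outline applies in every dimension.  There one shows that an
asymptotic cone is a normed space and that it is injective, and then
quotes Nachbin's classification of finite-dimensional injective normed
spaces \cite{Nachbin}.

We keep Hoda's plan of identifying an invariant norm, but we never
prove that a limit space is injective.  Instead we observe that the
following weaker property passes directly from the lattice to the
norm.
\begin{equation}
  \tag{J}\label{J}
  \text{Every finite set of diameter $<2$ lies in an open ball of radius $1$.}
\end{equation}
One application of \eqref{J} then shows that the supporting
functionals at the smooth points of the unit sphere form a basis of
the dual space, up to sign.  These are the coordinates we are looking
for.  The only theorem quoted in the proof of Theorem~\ref{thm:A} is
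the existence of supporting hyperplanes of convex sets in $\R^n$.  The
results of \cite{Hoda} on nilpotent groups and on asymptotic cones are
not needed, and we do not reprove them.

The individual ingredients are classical, and our contribution is the
short path through them.  The norm is the usual stable norm; see Burago
\cite{Burago}.  That conditions like \eqref{J} single out the supremum
norm goes back to Nachbin \cite{Nachbin} and Sz.-Nagy \cite{Nagy}; see
also Davis \cite{Davis} and Duan and Lin \cite{DL}.  The idea of
testing intersection properties against positive dependences among the
normals at smooth points comes from Boltyanski's work on Helly
dimension \cite[Chapter~IV]{BMS}.  We prove what we need of all this
from scratch.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and a lemma on coarsely
injective actions.  In Section~\ref{sec:point} we pass from the
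condition on the point group to an action on the cubical tiling.  The
main argument occupies Section~\ref{sec:stable}, where we construct an
invariant norm satisfying \eqref{J}, and Section~\ref{sec:smooth},
where we identify it.  Theorems~\ref{thm:A} and~\ref{thm:B} are
assembled in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

In this section we fix terminology and record the two consequences of
coarse injectivity that we will use.

All actions on metric spaces are by isometries.  An action of a group
$H$ on $Y$ is \emph{metrically proper} if only finitely many $h \in H$
satisfy $d(y,hy) \le r$, for each $y \in Y$ and $r \ge 0$.  It is
\emph{cobounded} if $Y$ is a bounded neighborhood of some, hence any,
orbit.  Both properties pass to subgroups of finite index.

We call $Y$ \emph{coarsely injective} if there is a constant $C \ge 0$
as follows: whenever points $y_i \in Y$ and radii $r_i \ge 0$ satisfy
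$d(y_i,y_j) \le r_i + r_j$ for all $i,j$, some $y \in Y$ satisfies
$d(y,y_i) \le r_i + C$ for all $i$.  A \emph{coarsely injective group}
is one with a metrically proper cobounded action on such a space.

Given an action of $H$ on $Y$ we fix a basepoint $o \in Y$ and write
$\ell(h) = d(o,ho)$.  Then
\[ \ell(h^{-1}) = \ell(h), \qquad \ell(hk) \le \ell(h) + \ell(k),
   \qquad d(ho,ko) = \ell(h^{-1}k). \]
The second part of the next lemma is a form of the Milnor--Schwarz
Lemma.

\begin{lem}
  \label{lem:center}
  Suppose that $H$ acts metrically properly and coboundedly on a
  coarsely injective space $Y$.  There is $D \ge 0$ with the following
  properties.
  \begin{enumerate}
  \item If $F \subset H$ is finite and $\ell(h^{-1}k) \le 2r$ for all
    $h,k \in F$, then some $z \in H$ satisfies
    $\ell(z^{-1}h) \le r + D$ for all $h \in F$.
  \item Each $h \in H$ is a product of at most $2\ell(h)+1$ elements
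    of the finite set $S = \{s \in H : \ell(s) \le 2D+1\}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $Y$ be the closed $R$-neighborhood of $Ho$ and put $D = C+R$.
  For (1), coarse injectivity gives a point within $r+C$ of every
  point of $Fo$, and this point is within $R$ of some $zo$.

  For (2), suppose $\ell(h) \le 2D + 2^k$ with $k \ge 1$.  Applying
  (1) to $\{1,h\}$ writes $h = z \cdot z^{-1}h$ with
  $\ell \le 2D + 2^{k-1}$ on both factors.  By induction, for any
  $k \ge 0$, an element with $\ell(h) \le 2D + 2^k$ is a product of
  $2^k$ elements of $S$.  Now take the least $k \ge 0$ with
  $2^k \ge \ell(h)$.
\end{proof}

\section{Point groups and the cubical tiling}
\label{sec:point}

In this section we recall the point group and prove the constructive
half of the characterization, which is due to Hagen \cite{Hagen}.

From now on $G$ is a finitely generated virtually abelian group.  Fix
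a normal subgroup $A$ of finite index that is isomorphic to $\Z^n$,
identify it with $\Z^n$ and write it additively.  Conjugation defines
a representation $\rho \colon G \to \GL_n(\Z)$, with
$\rho_g(a) = gag^{-1}$, that is trivial on $A$.  Its finite image
$P' < \GL_n(\R)$ is the \emph{point group} of $G$.  Other choices lead
to conjugate subgroups of $\GL_n(\R)$, and our arguments apply to any
choice.  We assume $n \ge 1$, since a finite group satisfies all of
our conclusions by acting on a point.

\begin{prop}
  \label{prop:tiling}
  Suppose $\phi P' \phi^{-1} < \IsomAut\Rinf$ for some
  $\phi \in \GL_n(\R)$.  Then $G$ acts properly and cocompactly on
  $\R^n$ by maps $v \mapsto \sigma v + b$, where $\sigma$ is a signed
  permutation matrix and $b \in \Z^n$.
\end{prop}
\begin{proof}
  Put $\sigma_g = \phi\rho_g\phi^{-1}$.  The equations
  $T\rho_g = \sigma_g T$, for $g \in G$, are linear in the matrix $T$
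  and have integer coefficients.  So their rational solutions are
  dense among their real solutions.  As $\phi$ is a solution, there is
  a rational solution with nonzero determinant.  Clearing
  denominators, we obtain an integer solution $T$ with $\det T \neq 0$.

  The translation parts come from the standard averaging argument.
  Choose a representative of each of the $q$ cosets of $A$, and write
  each $x \in G$ as an element $\alpha(x) \in A$ times a
  representative.  Then $\alpha(ax) = a + \alpha(x)$ for $a \in A$.
  Since $gax = \rho_g(a)\,gx$, the vector
  \[ c(g,x) = \alpha(gx) - \rho_g\alpha(x) \]
  depends only on $g$ and the coset $Ax$.  Moreover
  $c(gh,x) = c(g,hx) + \rho_g c(h,x)$, and $c(a,x) = a$ for $a \in A$.
  Summing $c(g,x)$ over the cosets gives $\beta(g) \in \Z^n$ with
  \[ \beta(gh) = \beta(g) + \rho_g\beta(h)
     \qquad\text{and}\qquad \beta(a) = qa. \]
  Hence $g \cdot v = \sigma_g v + T\beta(g)$ is an action of $G$.  An
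  element $a \in A$ acts as translation by $qTa$, so $A$ acts properly
  and cocompactly.  As $A$ has finite index, so does $G$.
\end{proof}

\begin{rmk*}
  The passage to a rational matrix matters.  In an arbitrary proper
  cocompact action on $\Rinf$, the translates of the coordinate
  hyperplanes can be dense, and then they do not cut out a tiling.
  This happens for the lattice generated by $(1,\sqrt2)$ and
  $(\sqrt2,1)$.
\end{rmk*}

\section{Orbit metrics on \texorpdfstring{$\Z^n$}{Z\textasciicircum n}
  and stable norms}
\label{sec:stable}

In this section we turn a coarsely injective action of $G$ into an
invariant norm.  The norm is defined by a limit superior, and we will
not need to know that the limit exists.

\begin{prop}
  \label{prop:stable}
  If $G$ is coarsely injective then $\R^n$ has a $P'$-invariant norm
  satisfying \eqref{J}.
\end{prop}
\begin{proof}
  Fix a metrically proper cobounded action of $G$ on a coarsely
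  injective space.  Let $D$ and $S$ be given by Lemma~\ref{lem:center}
  for the subgroup $A = \Z^n$.  With $M$ the maximum of $\ell$ on the
  standard basis, subadditivity gives
  \[ |\ell(a) - \ell(b)| \le \ell(a-b) \le M|a-b|_1
     \qquad (a,b \in \Z^n). \]
  For $v \in \R^n$, say that a family $(a_t)_{t > 0}$ in $\Z^n$
  \emph{tracks} $v$ if $a_t - tv$ is bounded.  Such families exist, by
  rounding coordinates.  By the inequality above,
  \[ \|v\| = \limsup_{t \to \infty} \frac{\ell(a_t)}{t} \]
  is finite and does not depend on the family that tracks $v$.

  Let $a_t$ and $b_t$ track $u$ and $v$, and let $\lambda > 0$.  Then
  $a_t + b_t$, $-a_t$ and $a_{\lambda t}$ track $u+v$, $-u$ and
  $\lambda u$, so $\|\cdot\|$ is a seminorm.  It is a norm:
  Lemma~\ref{lem:center}(2) gives
  $|a_t|_1 \le K\bigl(2\ell(a_t)+1\bigr)$ with $K = \max_{s \in S}|s|_1$,
  whence $|u|_1 \le 2K\|u\|$.  It is $P'$-invariant, because
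  $\rho_g(a_t)$ tracks $\rho_g(u)$ and
  $|\ell(ga_tg^{-1}) - \ell(a_t)| \le 2\ell(g)$.  Also
  $\lfloor t \rfloor a$ tracks $a \in \Z^n$, so subadditivity gives
  \begin{equation}
    \label{eqn:below}
    \|a\| \le \ell(a) \qquad (a \in \Z^n).
  \end{equation}

  To prove \eqref{J}, let $x_1, \ldots, x_m \in \R^n$ have diameter
  less than $2$.  Choose $r < 1$ with $\|x_i - x_j\| < 2r$ for all
  $i,j$, and let $a_{i,t}$ track $x_i$.  Since $a_{i,t} - a_{j,t}$
  tracks $x_i - x_j$, for all large $t$ we have
  $\ell(a_{i,t} - a_{j,t}) \le 2rt$ for all $i,j$.  By
  Lemma~\ref{lem:center}(1) and \eqref{eqn:below}, there is then
  $z_t \in \Z^n$ with $\|a_{i,t} - z_t\| \le rt + D$ for all $i$.  Thus
  \[ \Bigl\|x_i - \frac{z_t}{t}\Bigr\|
     \le r + \frac{D + \|tx_i - a_{i,t}\|}{t}, \]
  which is less than $1$ for every $i$ once $t$ is large enough.
\end{proof}

\section{Smooth points and the supremum norm}
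\label{sec:smooth}

In this section we show that, up to a linear change of coordinates,
only the supremum norm satisfies \eqref{J}.

Let $\|\cdot\|$ be a norm on $\R^n$ with closed unit ball $B$.  A
linear functional $f$ \emph{supports} a unit vector $x$ if $f(x) = 1$
and $f(v) \le \|v\|$ for all $v$.  In that case
\begin{equation}
  \label{eqn:support}
  f(v) = 1 - f(x-v) \ge 1 - \|x-v\| \qquad (v \in \R^n).
\end{equation}
Every unit vector $x$ is supported by some functional, since $B$ has a
supporting hyperplane at $x$.  If the functional is unique, we call
$x$ \emph{smooth} and denote the functional by $f_x$.  The following
fact is well known.

\begin{lem}
  \label{lem:dense}
  The smooth points are dense in the unit sphere $\partial B$.
\end{lem}
\begin{proof}
  Given $v \in \partial B$, take an interior point $y$ of $B$ close to
  $v$.  Let $x$ be a point of $\partial B$ nearest to $y$ in the
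  Euclidean metric, so that $x$ is also close to $v$.  The Euclidean
  ball centered at $y$ and passing through $x$ lies in $B$.  Any
  supporting hyperplane of $B$ at $x$ must be the tangent hyperplane
  of this ball, so $x$ is smooth.
\end{proof}

\begin{prop}
  \label{prop:cube}
  If $\|\cdot\|$ satisfies \eqref{J} then there is
  $\phi \in \GL_n(\R)$ with $\|v\| = |\phi(v)|_{\infty}$ for all $v$.
\end{prop}
\begin{proof}
  Let $E = \{f_x : x \text{ smooth}\}$ and note that $E = -E$.  By
  Lemma~\ref{lem:dense} and \eqref{eqn:support}, we have
  $\sup_{f \in E} f(v) = 1$ for every unit vector $v$.  Hence
  $\|v\| = \sup_{f \in E} f(v)$ for all $v$, and in particular $E$
  spans the dual space.

  We claim that any $f_1, \ldots, f_m \in E$ with $f_i \neq \pm f_j$
  for $i \neq j$ are linearly independent.  Otherwise, after
  discarding some of them and changing signs, we have
  $\sum_i \lambda_i f_i = 0$ with $m \ge 1$ and every $\lambda_i > 0$.
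  Write $f_i = f_{x_i}$.  If $\|x_i - x_j\| = 2$, then a functional
  supporting $\frac12(x_i - x_j)$ supports both $x_i$ and $-x_j$, so
  that $f_i = -f_j$, which is excluded.  Thus $\{x_1, \ldots, x_m\}$
  has diameter less than $2$, and \eqref{J} provides $z$ with
  $\|x_i - z\| < 1$ for all $i$.  By \eqref{eqn:support}, every
  $f_i(z)$ is positive.  This contradicts
  $\sum_i \lambda_i f_i(z) = 0$ and proves the claim.

  Therefore $E = \{\pm f_1, \ldots, \pm f_n\}$ for a basis
  $f_1, \ldots, f_n$ of the dual space, and we take
  $\phi = (f_1, \ldots, f_n)$.
\end{proof}

\section{Characterizing virtually abelian Helly groups}
\label{sec:main}

In this section we prove \cite[Theorem~7.1]{Hoda} in full.  The
equivalence of conditions (1) to (5) below rests only on the preceding
sections.  To include condition (6) we quote, as Hoda does, the
standard fact that every group acting properly and cocompactly on a
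$\CAT(0)$ cube complex is Helly \cite[Theorem~1.1(2)]{CCGHO}, which
comes from work of Bandelt and van de Vel \cite{BvdV}.

\begin{thm}
  \label{thm:main}
  For a finitely generated virtually abelian group $G$ with point
  group $P' < \GL_n(\R)$, the following are equivalent.
  \begin{enumerate}
  \item $G$ is Helly.
  \item $G$ is coarsely injective.
  \item $P'$ is conjugate in $\GL_n(\R)$ to a subgroup of
    $\IsomAut\Rinf$.
  \item $G$ has a proper cocompact action on $\Rinf$ by affine
    isometries.
  \item $G$ has a proper cocompact action by cellular automorphisms on
    the standard tiling of $\R^n$ by unit cubes.
  \item $G$ is cocompactly cubulated.
  \end{enumerate}
\end{thm}
\begin{proof}
  $(1) \Rightarrow (2)$.  The vertex set of a Helly graph is coarsely
  injective with $C = 1$, as one sees by rounding the radii up to
  integers.  A graph with a proper cocompact action is locally finite,
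  so the action on its vertices is metrically proper and cobounded.

  $(2) \Rightarrow (3)$.  Proposition~\ref{prop:stable} gives a
  $P'$-invariant norm satisfying \eqref{J}, and
  Proposition~\ref{prop:cube} gives a linear isometry $\phi$ from this
  normed space to $\Rinf$.  Then $\phi P' \phi^{-1} < \IsomAut\Rinf$.

  $(3) \Rightarrow (4)$ and $(3) \Rightarrow (5)$.  The action of
  Proposition~\ref{prop:tiling} preserves both the supremum metric and
  the tiling.

  $(4) \Rightarrow (2)$.  Balls in $\Rinf$ are products of compact
  intervals, and pairwise intersecting compact intervals all contain
  the supremum of their left endpoints.  So $\Rinf$ is coarsely
  injective with $C = 0$.  As its closed balls are compact, the action
  is metrically proper and cobounded.

  $(5) \Rightarrow (1)$.  Join two points of $\Z^n$ by an edge when
  they lie in a common cube of the tiling.  The group $G$ acts
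  properly and cocompactly on the resulting graph.  Its balls are
  products of intervals of integers, so it is Helly by the same
  argument.

  Finally, $(5) \Rightarrow (6)$ because the tiling is a $\CAT(0)$
  cube complex, and $(6) \Rightarrow (1)$ is the fact quoted above.
\end{proof}

\begin{cor}
  \label{cor:equiv}
  Conditions (1), (2) and (6) are equivalent for every virtually
  abelian group.
\end{cor}
\begin{proof}
  The implications $(6) \Rightarrow (1) \Rightarrow (2)$ hold for all
  groups, and (2) implies finite generation by
  Lemma~\ref{lem:center}(2).  So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}[Hoda \cite{Hoda}]
  The $3$-$3$-$3$-Coxeter group is neither Helly nor coarsely
  injective.
\end{cor}
\begin{proof}
  Here $n = 2$ and the point group contains a rotation of order $3$,
  while the $2 \times 2$ signed permutation matrices form a group of
  order $8$.
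\end{proof}

\begin{rmk*}
  Coarse injectivity entered the proof of $(2) \Rightarrow (3)$ only
  through Lemma~\ref{lem:center}(1), where the balls are finite in
  number and have equal radii.  So the conditions of
  Theorem~\ref{thm:main} already hold if $G$ acts metrically properly
  and coboundedly on a space in which, for a fixed $C$, every finite
  set of diameter at most $2r$ lies in a ball of radius $r + C$.
\end{rmk*}

\end{document}
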